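\documentclass[pre,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Large spatial moments of the Kipnis--Marchioro--Presutti lattice gas at all distances beyond the diffusion length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unit energy is released on one site of the one-dimensional Kipnis--Marchioro--Presutti lattice. We study the probability $\mathcal P_n$ that the $n$th spatial moment of the energy at time $T$ exceeds $X^n$. Schorlepp, Meerson, and Sasorov recently predicted this tail on the diffusive scale from macroscopic fluctuation theory and an adiabatic doublon ansatz. Working directly on the lattice, we prove that
$-X^{-1}\ln\mathcal P_n=L+\ln L-\ln n-H_{1/n}-1-\kappa+O(\ln L/L)$
for every $n$ and all $X\gg\sqrt T$, where $L=\ln(X^2/T)$ and $H_{1/n}$ is a harmonic number. The lattice correction $\kappa$ is bounded, tends to $0$ for $X\ll T$, and tends to $\ln 2$ for $X\gg T$. The doublon formula thus holds throughout the range $\sqrt T\ll X\ll T$, where we also obtain the action with a power-law error. Beyond that range it underestimates the probability by a factor $2^{X+o(X)}$. We also prove that a large even moment breaks reflection symmetry in all these regimes. The proofs rest on an approximate eigenfunction of a dual particle system.
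\end{abstract}

\maketitle

\section{Introduction}

Rare fluctuations of transport in a diffusive system are usually computed after coarse graining. Macroscopic fluctuation theory (MFT)~\cite{Jona} reduces the computation to the minimization of an action. Far in a distribution tail two questions then arise. The stationary path that one finds need not be the global minimizer. The path may also become so narrow that the continuum description fails.

Both questions matter for the Kipnis--Marchioro--Presutti (KMP) model~\cite{KMP}, in which neighboring sites share their energy at random. Meerson and Sasorov~\cite{MS2013} identified the mechanism of its extreme currents as a doublon, a narrow traveling pair of pulses of the density and of the conjugate field. The statistics of energy transfer from a localized source were later found exactly within MFT~\cite{BSM,KLD}. The rigorous theory is complicated by the quadratic mobility of the model. Heydecker~\cite{Heydecker} proved the MFT lower bound for smooth positive histories on a torus, and showed that singular histories can have finite cost as well.

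Schorlepp, Meerson, and Sasorov~\cite{SMS} considered the moments $M_n(T)=\sum_i i^nu_i(T)$ of the site energies $u_i$ after a release at the origin. For unit total energy, write $M_n=X^n$. Assuming a single adiabatically evolving doublon, they obtained for large $X/\sqrt T$
\begin{equation}\label{SMS}
-\ln\mathcal P\simeq X\left[L+\ln L-\ln n-H_{1/n}-1+o(1)\right],\qquad L=\ln\frac{X^2}{T},
\end{equation}
where $H_{1/n}=-\int_0^1\ln(1-y^n)\,dy$. They also predicted, and observed numerically, that a large even moment breaks reflection symmetry. Whether singular histories affect the minimization was left open.

Abramchuk, Smith, and Meerson~\cite{ASM} then pointed out that the doublon width, of order $T/X$, reaches the lattice spacing at $X\sim T$. For the energy transferred beyond a distance $X\gg T$, they argued that a single cluster of dual particles dominates, and found a probability larger than the MFT value by $2^X$. Neither approach applies at $X\sim T$.

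Here we treat the moment problem on the lattice, without hydrodynamics and without an ansatz for the optimal path. We prove Eq.~(\ref{SMS}) in the whole range $\sqrt T\ll X\ll T$, with an explicit remainder. For $X\gg T$ we show that its constant term is lowered by $\ln2$. At $X\sim T$ the two logarithmic terms remain valid, and we bound the constant on both sides. Symmetry breaking is proved for all $X\gg\sqrt T$. As a by-product we prove the large-distance transfer asymptotics of Refs.~\cite{BSM,ASM}.

Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:dual} introduces the dual particles and the basic inequality. Section~\ref{sec:transfer} deals with energy transfer to one distant site, and Sec.~\ref{sec:moments} with the moments. Section~\ref{sec:summary} discusses what remains open. Two elementary calculations are placed in Appendices~\ref{app:rates} and~\ref{app:action}.

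\section{Lattice model and main results}\label{sec:model}

Each bond $(i-1,i)$ carries a Poisson clock of rate $2$, called clock $i$. When it rings, the energy of its two sites is split between them in a uniformly distributed proportion. This normalization gives unit diffusivity, as in Refs.~\cite{SMS,ASM}. Initially $u_i=\delta_{i0}$. In terms of
\begin{equation}
U_i=\sum_{j\ge i}u_j,\qquad \phi_i=-\ln U_i,
\end{equation}
a ring of clock $i$ changes a single variable:
\begin{equation}\label{update}
U_i\to BU_{i-1}+(1-B)U_{i+1},\qquad B\ \text{uniform on }[0,1].
\end{equation}
This is the adjacent walk on the simplex~\cite{CLL}. We use three standard properties.

(i) For a fixed realization of the noise, the evolution of $U$ is linear and order preserving.

(ii) By Harris's theorem~\cite{Harris,Liggett}, a monotone jump process whose jumps all connect comparable states preserves positive correlations. This applies to Eq.~(\ref{update}) on a finite interval, and hence on the line. For a deterministic initial state, any two events increasing in $U(t)$ are therefore positively correlated.

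(iii) The mean energy evolves as the law of a random walk with unit hopping rate in each direction. The exponential Markov inequality gives, for this walk,
\begin{equation}\label{RW}
\Prob(\text{displacement at time }t\text{ is at least }j)\le e^{2-j/\sqrt{t'}},\qquad t'\ge\max(t,1).
\end{equation}

Write $M_n=M^++(-1)^nM^-$, where $M^\pm=\sum_{i\ge1}i^nu_{\pm i}$. Then $M^+=\sum_{i\ge1}w_iU_i$ with $w_i=i^n-(i-1)^n$. A hat will denote the process with a wall, in which the clocks $i\le0$ are switched off and $\hat U_0=1$. By (i), $U_i\le\hat U_i$, so $M^+\le\hat M^+$. The mirror construction gives $M^-\le\hat M^-$. The variables $\hat M^+$ and $\hat M^-$ use disjoint sets of clocks, so they are independent and have the same law.

We fix $n$ and set
\begin{equation}
\mathcal P_n=\Prob[M_n(T)\ge X^n],\qquad L=\ln(X^2/T),\qquad v=X/T .
\end{equation}
Throughout, $T\ge1$ and $L$ exceeds a sufficiently large constant. All constants, including $C$ and those implied by $O(\cdot)$, depend only on $n$.

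For $N>0$ and a continuous, increasing, convex function $\varphi:[0,1]\to[0,L]$ with $\varphi(0)=0$, define the reduced action
\begin{equation}\label{action}
\mathcal A(N,\varphi)=N\left[\ln\frac{N^2}{T}-2-\int_0^1\ln\varphi'(y)\,dy\right],\qquad
S_n(Y)=\inf\left\{\mathcal A:\ N^n\!\int_0^1 ny^{n-1}e^{-\varphi}dy\ge Y^n\right\}.
\end{equation}
This is the doublon action of Ref.~\cite{SMS} in variational form. In the notation of that paper, the velocity is $c=N/\sqrt T$, the pulse energy is $M=e^{-\varphi}$, and $MA=1/\varphi'$. The Euler--Lagrange equation gives their amplitude equations, and the cutoff $\varphi\le L$ replaces their terminal prescription.

\begin{theorem}\label{thm1}
For all $v>0$,
\begin{equation}\label{main}
-\frac{\ln\mathcal P_n}{X}=L+\ln L-\ln n-H_{1/n}-1-\kappa+O\!\left(\frac{\ln L}{L}\right),
\end{equation}
where $\kappa=\kappa(n,X,T)$ lies between
\begin{equation}\label{kappa}
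\kappa_-(v)=\max\left\{-C\sqrt v,\ \ln2-\frac2v\right\}\qquad\text{and}\qquad\kappa_+(v)=\ln\frac{1+2v}{1+v}.
\end{equation}
For $v\le1$, moreover,
\begin{equation}\label{sharp}
\left|\ln\mathcal P_n+S_n(X)\right|\le CX\left(Le^{-L/5}+\sqrt v\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $X/\sqrt T\to\infty$, with no restriction on $v$, and condition on $M_n(T)\ge X^n$. For odd $n$, the rescaled profile $\sum_iu_i(T)\,\delta_{i/X}$ converges in law to $\delta_1$. For even $n$ it converges in law to $\delta_1$ or $\delta_{-1}$, each with probability $1/2$.
\end{theorem}

Both $\kappa_\pm$ are bounded. They tend to $0$ as $v\to0$ and to $\ln2$ as $v\to\infty$. The regime of Ref.~\cite{SMS} is $T\to\infty$ at fixed $m_n=X^n/T^{n/2}$. There Eq.~(\ref{sharp}) gives the action with relative error $O(m_n^{-2/(5n)})$, and hence to all orders in $1/\ln m_n$.

We need three facts about the variational problem, proved in Appendix~\ref{app:action}. For $X/3\le Y\le Y'\le2X$,
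\begin{gather}
S_n(Y)=Y\left[\ln\frac{Y^2}{T}+\ln L-\ln n-H_{1/n}-1+O\!\left(\frac{\ln L}{L}\right)\right],\label{Sexp}\\
0\le S_n(Y')-S_n(Y)\le1.1\,L\,(Y'-Y),\label{Slip}\\
\mathcal A(N,\varphi)-N\ln2\ge S_n(Y)\quad\text{if $(N,\varphi)$ is admissible for $Y$ and }N\ge Y\left(1+\frac{4\ln L}{L}\right).\label{Sloc}
\end{gather}

\section{Dual particles and an exact inequality}\label{sec:dual}

Averaging a power of Eq.~(\ref{update}) gives
\begin{equation}
\int_0^1[BU_{i-1}+(1-B)U_{i+1}]^k\,dB=\frac1{k+1}\sum_{j=0}^kU_{i-1}^{k-j}U_{i+1}^j .
\end{equation}
Consequently
\begin{equation}\label{duality}
\Big\langle\prod_iU_i(T)^{k_i(0)}\Big\rangle=\Big\langle\prod_iU_i(0)^{k_i(T)}\Big\rangle,
\end{equation}
where $k_i(t)$ are the occupation numbers of a finite system of dual particles. At rate $2$ site $i$ is emptied: a uniformly distributed number of its particles step to the right, and the others step to the left. Each particle separately performs the random walk of property (iii). This variant of the KMP duality~\cite{KMP} describes several walkers in a common random environment, cf.\ Refs.~\cite{BRS2006,BC}.

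Let $\theta_i=\sum_{j\ge i}k_j$. An update at $i$ replaces both $\theta_i$ and $\theta_{i+1}$ by one value, uniform on $\{\theta_{i+1},\dots,\theta_i\}$. This is a discrete form of the hidden-temperature dynamics of Ref.~\cite{DFG}. Fix $\epsilon>0$ and put
\begin{equation}
h_i=\frac1{\theta_i+1/\epsilon}\le\epsilon,\qquad D_i=h_{i+1}-h_i\ge0 .
\end{equation}
The update sets $h_i$ and $h_{i+1}$ equal to $1/z$, where $z$ runs in unit steps from $1/h_{i+1}$ to $1/h_i$. It multiplies the product $\prod_jh_j$ by $1/(h_ih_{i+1}z^2)$. For an occupied site we therefore define tilted rates $r_z$, their excess $V_i$, and a drift $b_i$:
\begin{equation}\label{tilt}
r_z=\frac{2}{(k_i+1)h_ih_{i+1}z^2},\qquad V_i=\sum_zr_z-2,\qquad b_i=\frac1{D_i}\sum_zr_z\left(\frac2z-h_i-h_{i+1}\right).
\end{equation}
For empty sites $V_i=0$. Appendix~\ref{app:rates} shows that
\begin{gather}
D_i\le V_i\le\frac{1+2\epsilon}{1+\epsilon}\,D_i,\label{Vbound}\\
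h_i+h_{i+1}\le b_i\le(h_i+h_{i+1})(1+4D_i).\label{bbound}
\end{gather}
The sum of the $D_i$ telescopes. The product $\prod_jh_j$ is thus an approximate eigenfunction of the dual generator, with an error that does not grow with the number of particles. All our estimates rest on this observation.

Consider first the wall process. Its dual particles are frozen on reaching site $0$, and the right side of Eq.~(\ref{duality}) is the probability that all of them have done so. The function
$F=\prod_{i\ge1}(h_i/\epsilon)=\prod_{i\ge1}(1+\epsilon\theta_i)^{-1}$
equals $1$ on that event. The dual generator multiplies $F$ by $\sum_iV_i\le\epsilon(1+2\epsilon)/(1+\epsilon)$. With $a_i=\hat\phi_i(T)-\hat\phi_{i-1}(T)$ we obtain, for any integers $\theta_1\ge\dots\ge\theta_N\ge1$,
\begin{equation}\label{exact}
\Big\langle e^{-\sum_{i\le N}\theta_ia_i}\Big\rangle\le\exp\left(\frac{1+2\epsilon}{1+\epsilon}\,\epsilon T\right)\prod_{i=1}^N\frac1{1+\epsilon\theta_i}.
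\end{equation}
This holds for all $N$, $T$ and $\epsilon$. For $\epsilon=(N/T)e^{-\kappa_+(N/T)}\le N/T$ the exponent is at most $N$, whence
\begin{equation}\label{key}
\Big\langle e^{-\sum_{i\le N}\theta_ia_i}\Big\rangle\le\left(\frac{eT}{N}\right)^Ne^{N\kappa_+(N/T)}\prod_{i=1}^N\frac1{\theta_i}.
\end{equation}

The product in Eq.~(\ref{exact}) corresponds to independent ratios $U_i/U_{i-1}$. For the integrable Beta random walk, a product law of ratios is exactly stationary~\cite{BRS2019}. Stationary product laws have also been used to obtain sharp upper tails in last-passage percolation~\cite{EJS}, following Rains. Equation~(\ref{Vbound}) takes the place of exact stationarity for the KMP model.

\section{Energy transfer to a distant site}\label{sec:transfer}

We now estimate the probability that the energy $e^{-\eta}$ or more lies at or beyond a site $N$. Define $K$ by
\begin{equation}\label{Kdef}
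\Prob[\phi_N(T)\le\eta]=\left(\frac{e^2T\eta}{N^2}\right)^Ne^{NK}.
\end{equation}

\subsection{Upper bound}

Equation~(\ref{key}) with $\theta_i=\lceil N/\eta\rceil$ and the Markov inequality give, for every $\eta>0$,
\begin{equation}\label{oneup}
\Prob[\phi_N(T)\le\eta]\le\Prob[\hat\phi_N(T)\le\eta]\le\left(\frac{e^2T\eta}{N^2}\right)^Ne^{N\kappa_+(N/T)+\eta}.
\end{equation}

\subsection{$N\gg T$: A relay of exchanges}

The following lower bound is the relay of Ref.~\cite{ASM}, read backward in time. Starting at time $T$, follow clock $N$ back to its last ring, then clock $N-1$ back to its last earlier ring, and so on. The number of rings met is Poisson with mean $2T$. If it equals $N$, then $U_0$ was still $1$ at the ring of clock $1$. Equation~(\ref{update}) then gives $U_N(T)\ge B_1\cdots B_N$, with independent uniform factors. This product exceeds $e^{-\eta}$ with probability at least $e^{-\eta}\eta^N/N!$. Using $N!\le e\sqrt N(N/e)^N$, we find for all $N$ and all $T,\eta>0$
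\begin{equation}\label{relay}
NK\ge N\ln2-2T-\eta-2-\ln N .
\end{equation}

\subsection{$N\ll T$: A traveling cluster of dual particles}

Let $\ell=\ln(N^2/T)$ be large, and let $N/T$ be smaller than a small absolute constant. We prove that
\begin{equation}\label{onelow}
K\ge-C\left(\ell e^{-\ell/4}+\sqrt{N/T}\right)\qquad\text{for }e^{-3\ell}\le\eta\le3\ell .
\end{equation}

\paragraph*{The tilted process.} Place $k$ dual particles on site $N$ of the infinite line, where $N/\eta\le k\le3N/\eta$. Set
\begin{equation}
d=\ell\sqrt T,\qquad\epsilon=\frac{N+7d}{T}\le\frac18,\qquad h_-=\frac1{k+1/\epsilon}.
\end{equation}
Then $\epsilon k\le6e^{4\ell}$ and $T/k\le d$. Let the particles evolve with the rates $r_z$ of Eq.~(\ref{tilt}). Up to a bounded stopping time $\tau$, the density of the original path law with respect to the tilted one is
\begin{equation}\label{RN}
\exp\Big(\int_0^\tau\sum_iV_i\,dt\Big)\prod_i\frac{h_i(0)}{h_i(\tau)}\ \ge\ e^{(\epsilon-h_-)\tau}\prod_i\frac{h_i(0)}{h_i(\tau)},
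\end{equation}
where we used Eq.~(\ref{Vbound}).

The numbers $\mu_i=D_i/(\epsilon-h_-)$ form a probability distribution on the occupied sites. An update at $i$ divides the weight $\mu_i$ between the sites $i\pm1$. Such updates occur at total rate at most $3$, and the resulting mean velocity of this weight is $-b_i$. Since $\epsilon\le1/8$, Eq.~(\ref{bbound}) gives $2h_i\le b_i\le2h_{i+1}$. Hence $b_i$ is nondecreasing in $i$: the rear of the cluster moves left faster than its front.

\paragraph*{Velocity and width.} Let $\bar x=\sum_ii\mu_i$. Because $\sum_i\mu_i(h_i+h_{i+1})=\epsilon+h_-$, the leftward drift of $\bar x$ lies between $\epsilon+h_-$ and $(\epsilon+h_-)(1+4\epsilon)$. The martingale part of $\bar x$ has variance at most $3T$ at time $T$.

To control the width, put $\lambda=T^{-1/2}$ and $A_\pm=\sum_i\mu_ie^{\pm\lambda i}$. Applied to $A_+A_-$, the tilted generator gives the drift term
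\begin{equation}
-2\sinh\lambda\sum_{i>j}\mu_i\mu_j(b_i-b_j)\sinh[\lambda(i-j)]\le0 .
\end{equation}
The remaining terms come from $\cosh\lambda-1$ and from simultaneous jumps of the two factors. They are at most $C\lambda^2(A_+A_-+\sum_i\mu_i^2)\le2C\lambda^2A_+A_-$. Thus $e^{-2Ct/T}A_+A_-$ is a supermartingale starting at $1$.

Let $\tau$ be the first time at which $\bar x\le-6d$, or $T$ if that is earlier. By the maximal inequalities, with tilted probability at least $1/2$ both of the following hold up to time $\tau$: the martingale part of $\bar x$ stays within $\pm d$, and $A_+A_-\le C$. We restrict attention to this event.

Since $\epsilon T=N+7d$, the level $-6d$ is reached by time $T$, so $-6d-1\le\bar x(\tau)\le-6d$. The upper bound on the drift gives $(\epsilon+h_-)(1+4\epsilon)\tau\ge N$, and hence
\begin{equation}\label{time}
(\epsilon-h_-)\tau\ge N-4\epsilon N-2d .
\end{equation}
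Jensen's inequality gives $A_\pm\ge e^{\pm\lambda\bar x}$, and therefore $A_\pm\le Ce^{\pm\lambda\bar x}$. The bound on $A_-$ implies $h_i/h_-\le1+\epsilon k\min\{1,Ce^{\lambda(i-\bar x)}\}$. Summing logarithms over $i\le0$, and using $h_i\le\epsilon$ elsewhere, we get
\begin{equation}\label{weight}
\prod_i\frac{h_i(\tau)}{h_i(0)}\le(1+\epsilon k)^Ne^{C\ell d}\le\left(\frac{kN}{T}\right)^Ne^{C\ell d}.
\end{equation}
The bound on $A_+$ shows that the sites $i\ge-5d$ carry weight at most $Ce^{-\ell}\le1/2$ at time $\tau$. There $h_i\ge\epsilon/2$, so these sites hold at most $1/\epsilon$ particles.

\paragraph*{A lower bound on a moment.} After time $\tau$ we use the original dual dynamics. By Eq.~(\ref{RW}), the conditional mean of $\theta_1(T)$ is at most $1/\epsilon+ke^{2-5\ell}\le2/\epsilon$. Set $\beta=e^{-\ell^3}$. By Jensen's inequality, the conditional mean of $\beta^{\theta_1(T)}$ is at least $\beta^{2/\epsilon}\ge e^{-d}$.

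Now apply Eq.~(\ref{duality}) to $\beta+(1-\beta)U$, which also obeys Eq.~(\ref{update}). Combining Eqs.~(\ref{RN}), (\ref{time}) and (\ref{weight}) yields
\begin{equation}\label{moment}
\left\langle[\beta+(1-\beta)U_N(T)]^k\right\rangle=\left\langle\beta^{\theta_1(T)}\right\rangle\ge\mathcal We^{-\Gamma},\qquad
\mathcal W=\left(\frac{eT}{Nk}\right)^N,\quad\Gamma=C\left(\ell^2\sqrt T+\frac{N^2}{T}\right).
\end{equation}

\paragraph*{From the moment to the probability.} Let $Z=-\ln[\beta+(1-\beta)U_N(T)]$ and $\zeta=kZ/N$, so that the left side of Eq.~(\ref{moment}) is $\langle e^{-N\zeta}\rangle$. Values $Z>\ell^3/2$ contribute at most $e^{-N\ell^2/6}$. This is negligible, since $\mathcal We^{-\Gamma}\ge e^{-5N\ell}$.

For $Z\le\ell^3/2$, the relation $dZ/d\phi_N=1-\beta e^Z$ gives $\phi_N\le Z/(1-e^{-\ell})$. In this range Eq.~(\ref{oneup}) implies $\Prob(\zeta\le s)\le\mathcal W(es)^Ne^\Gamma$, after enlarging the constant in $\Gamma$.

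Put $\delta=3\sqrt{\Gamma/N}\le1/2$. For $|s-1|\ge\delta$ we have $se^{1-s}\le e^{-\delta^2/3}$. Summing over intervals of $\zeta$ of length $1/N$, we see that $|\zeta-1|>\delta$ contributes at most $CN\mathcal We^{-2\Gamma}$, which is also negligible. Therefore
\begin{equation}
\Prob(\zeta\le1+\delta)\ge\tfrac12\,\mathcal W\,e^{N(1-\delta)-\Gamma}.
\end{equation}
Choose $k=\lceil(1+2\delta)N/\eta\rceil$. Then $\zeta\le1+\delta$ implies $\phi_N\le\eta$, and we obtain $K\ge-C\delta$. This proves Eq.~(\ref{onelow}).

When $N/T$ is bounded away from zero, Eq.~(\ref{onelow}) follows from Eq.~(\ref{relay}) with a larger $C$. It therefore holds for all $N/T$. Altogether, as $\ell\to\infty$,
\begin{equation}
\kappa_-(N/T)-o(1)\le K\le\kappa_+(N/T)+o(1).
\end{equation}
The limit $K=0$ for $N\ll T$ is the MFT asymptotic of Ref.~\cite{BSM}. The limit $K=\ln2$ for $N\gg T$ is that of Ref.~\cite{ASM}.

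\section{The large-$M_n$ tail}\label{sec:moments}

\subsection{Lower bound: A chain of transfers}

Let $m=\lceil e^{L/5}\rceil$ and $X'=X(1+C/m)$. Choose a pair $(N,\varphi)$ admissible for $X'$ with $\mathcal A\le S_n(X')+1$. By Eq.~(\ref{Sloc}), $X\le N\le2X$. We realize this profile in $m$ stages of length $N_1=\lceil N/m\rceil$ and duration $t=T/m$. Set
\begin{equation}
\eta_j=\varphi\Big(\frac jm\Big)-\varphi\Big(\frac{j-1}m\Big)+e^{-2L},\qquad
\Pi_j=e^{-\eta_1-\dots-\eta_j},\qquad\rho=\left\lceil2L\sqrt{t+1}\right\rceil .
\end{equation}
For one stage, $\ell=\ln(N_1^2/t)=4L/5+O(1)$, and every $\eta_j$ lies in the range of Eq.~(\ref{onelow}). Let $E_j$ be the event
\begin{equation}
U_{lN_1-(j-l)\rho}(jt)\ge(1-e^{-L})^{j-l}\,\Pi_l\qquad\text{for all }0\le l\le j .
\end{equation}

Suppose that $E_j$ has occurred. By property (i), energy lying at or beyond a site does at least as well as the same energy placed on that site. The new condition in $E_{j+1}$, with $l=j+1$, thus has probability at least $\Prob[\phi_{N_1}(t)\le\eta_{j+1}]$. Each of the other conditions fails with probability at most $e^{2-L}$, by Eq.~(\ref{RW}) and the Markov inequality. They hold together with probability at least $1/2$. All the conditions are increasing, so property (ii) gives
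\begin{equation}\label{chain}
\Prob(E_m)\ge2^{-m}\prod_{j=1}^m\Prob[\phi_{N_1}(t)\le\eta_j].
\end{equation}

Let $\Delta=N_1+m\rho=O(X/m)$. On $E_m$, for every $0\le s\le N$, the energy at or beyond $s-\Delta$ is at least $(1-2me^{-L})e^{-\varphi(s/N)}$. Integration against $ns^{n-1}ds$ and Minkowski's inequality give
\begin{equation}
(M^+)^{1/n}\ge(1-2me^{-L})X'-\Delta\ge X+X/m,
\end{equation}
provided the constant in $X'$ is large enough. For even $n$ this implies $M_n\ge X^n$. For odd $n$ we also require $M^-\le(X/m)^n$. That event is increasing and has probability at least $1/2$, because $\langle M^-\rangle\le CT^{n/2}$. By (ii) it costs at most another factor of $2$.

Jensen's inequality gives $m^{-1}\sum_j\ln(m\eta_j)\ge\int_0^1\ln\varphi'\,dy$. With Eq.~(\ref{Slip}) this yields
\begin{equation}
\prod_{j=1}^m\left(\frac{e^2t\eta_j}{N_1^2}\right)^{N_1}\ge e^{-\mathcal A(mN_1,\varphi)}\ge e^{-S_n(X)-CXL/m}.
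\end{equation}
We now insert either Eq.~(\ref{relay}) or Eq.~(\ref{onelow}) into Eq.~(\ref{chain}) and obtain
\begin{equation}\label{lower}
\ln\mathcal P_n\ge-S_n(X)+X\kappa_-(v)-CXLe^{-L/5}.
\end{equation}

\subsection{Upper bound for odd $n$}

Since $M_n\le\hat M^+$ for odd $n$, it suffices to treat the wall process. For later use we bound $\Prob(\hat M^+\ge Y^n)$ for all $X/2\le Y\le X$.

\paragraph*{Remote sites.} For $j\ge1$ let $R_j=\lceil2^jX\rceil$. By Eq.~(\ref{oneup}) and $\kappa_+\le\ln2$, the event that $\hat\phi_{R_j}\le L-1+(n+1)(j-1)$ for some $j$ has probability at most $e^{-3XL/2}$. We discard it. Let $N$ be the last site with $\hat\phi_N\le L-1$. Then $N\le2X$, and summation over the dyadic intervals gives $\sum_{i>N}w_i\hat U_i\le CX^ne^{-L}$.

\paragraph*{Convex profiles.} Let $\bar a_1\le\dots\le\bar a_N$ be the slopes of the greatest convex minorant of $\hat\phi_0,\dots,\hat\phi_N$, and put $g_i=\max(\bar a_i,X^{-2})$. Define $\varphi$ by linear interpolation of the values $\varphi(i/N)=g_1+\dots+g_i\le\hat\phi_i+2/X$. If $\hat M^+\ge Y^n$, the pair $(N,\varphi)$ is admissible for a value $Y_1=Y-O(1+Xe^{-L})$. Also,
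\begin{equation}\label{prodg}
\left(\frac{e^2T}{N}\right)^N\prod_{i=1}^Ng_i=e^{-\mathcal A(N,\varphi)}.
\end{equation}

Round each $g_i$ up to a number $g_i^+$ of the form $X^{-2}(1+X^{-1/2})^j$ with integer $j$. There are $O(\sqrt X\ln X)$ possible values, and the sequence is monotone. The number of possible pairs $(N,g^+)$ is therefore at most $\exp(C\sqrt X\ln^2X)$.

The integers $\theta_i=\lceil1/g_i^+\rceil$ are nonincreasing. They are constant on each linear piece of the minorant, and on each piece the sums of $a_i$ and of $\bar a_i$ agree. Thus $\sum\theta_ia_i=\sum\theta_i\bar a_i\le N+L$. By Eqs.~(\ref{key}) and (\ref{prodg}), a given pair $(N,g^+)$ occurs with probability at most
\begin{equation}
\exp\left[-\mathcal A(N,\varphi)+N\kappa_+(N/T)+L+2\sqrt X\right],
\end{equation}
where $\varphi$ is any of the admissible profiles that produce it.

Let $N_*=X(1+4\ln L/L)$. For $N\le N_*$ we use $\mathcal A\ge S_n(Y_1)$, and for $N>N_*$ we use Eq.~(\ref{Sloc}). Summing over the pairs, and applying Eq.~(\ref{Slip}) and $X\ge e^{L/2}$, we find
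\begin{equation}\label{upper}
\ln\Prob(\hat M^+\ge Y^n)\le-S_n(Y)+N_*\kappa_+(N_*/T)+CXe^{-L/5}.
\end{equation}
Here $N_*\kappa_+(N_*/T)$ equals $X\kappa_+(v)+O(X\ln L/L)$, and it is also at most $CXv$. Equations~(\ref{Sexp}), (\ref{lower}) and (\ref{upper}) prove Theorem~\ref{thm1} for odd $n$.

\subsection{Upper bound for even $n$}

The variables $Y_\pm=(\hat M^\pm)^{1/n}$ are independent, and $M_n\ge X^n$ requires $Y_+^n+Y_-^n\ge X^n$. Equations~(\ref{Sexp}) and (\ref{upper}), applied with $j$ in place of $X$, give
\begin{equation}\label{minor}
\Prob(Y_\pm\ge j)\le e^{-j\ln(j^2/T)},\qquad j\ge C\sqrt T .
\end{equation}

Let $j$ be the integer part of the smaller of $Y_\pm$, and put $x=(j+1)/X$. If $x\ge2^{-1/n}$, both variables are at least $X/\sqrt2-1$. By Eq.~(\ref{minor}) this has probability at most $e^{-1.4XL}$, which is negligible.

Otherwise the larger variable is at least $Y=X(1-x^n)^{1/n}\ge X/2$. Convexity in $x^n$ on $[0,1/2]$ gives $X-Y\le0.6\,x^2X$. By Eq.~(\ref{Slip}), the action saved on that side is
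\begin{equation}
S_n(X)-S_n(Y)\le0.66\,(j+1)\,xL .
\end{equation}
For $j<C\sqrt T$ the saving is $O(XLe^{-L})$. For larger $j$ we use
\begin{equation}
xL=x\ln\frac{(j+1)^2}{T}+2x\ln\frac1x\le\ln\frac{(j+1)^2}{T}+1 .
\end{equation}
The saving is then smaller than the cost $j\ln(j^2/T)$ incurred on the other side. Summing over $j$, we conclude that $\ln\mathcal P_n$ obeys the bound~(\ref{upper}) with $Y=X$. This completes the proof of Theorem~\ref{thm1}.

\subsection{Conditioned profile and symmetry breaking}

Let $L\to\infty$ and fix $\alpha>0$. Theorem~\ref{thm1} gives $\ln\mathcal P_n=-XL[1+o(1)]$ uniformly in $v$. Applied to the moment of order $2n$, it shows that $M_{2n}\ge[(1+\alpha)X]^{2n}$ has probability $e^{-(1+\alpha+o(1))XL}$, which is much smaller than $\mathcal P_n$. With conditional probability tending to one, therefore,
\begin{equation}
\sum_iu_i\left[(i/X)^n-1\right]^2=\frac{M_{2n}}{X^{2n}}-\frac{2M_n}{X^n}+1\le(1+\alpha)^{2n}-1 .
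\end{equation}
Since $\alpha$ is arbitrary, the rescaled energy concentrates at the point $1$ for odd $n$, and on the two points $\pm1$ for even $n$.

For even $n$, suppose that these two points receive fractions $p$ and $1-p$, with $\alpha\le p\le1-\alpha$. Then $Y_+\ge[p^{1/n}-o(1)]X$ and $Y_-\ge[(1-p)^{1/n}-o(1)]X$. For such $p$ we have $p^{1/n}+(1-p)^{1/n}\ge1+\alpha'$ with some $\alpha'>0$. Independence and Eq.~(\ref{minor}), applied on a fine finite grid of values of $p$, bound the probability of this event by $e^{-(1+\alpha'/2)XL}\ll\mathcal P_n$. The energy thus goes to one side only. By reflection symmetry the two sides are equally likely, which proves Theorem~\ref{thm2}.

\section{Summary and discussion}\label{sec:summary}

We have determined the large-moment tail of the KMP lattice gas up to a bounded term $\kappa$ in $X^{-1}\ln\mathcal P_n$, for every $n$ and all $X\gg\sqrt T$. The limit of $\kappa$ is $0$ for $X\ll T$ and $\ln2$ for $X\gg T$. The doublon prediction of Ref.~\cite{SMS} is thus correct far beyond the diffusive scale on which it was derived. It fails at every fixed velocity $v>2/\ln2$, where $\kappa_-(v)>0$.

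The upper bound accounts for all microscopic histories. In particular, singular concentration of the kind found in Ref.~\cite{Heydecker} cannot lower the cost of a large moment by more than the error in Eq.~(\ref{sharp}).

Several questions remain. At $X\sim T$ we only bound $\kappa$, and we have not shown that it converges to a function of $v$. Theorem~\ref{thm2} establishes symmetry breaking deep in the tail, but gives neither the location nor the order of the transition observed in Ref.~\cite{SMS}. The small-moment tail is not treated here.

\appendix

\section{Rates of the tilted dual process}\label{app:rates}

We drop the site index and write $x=1/h_{i+1}$ and $y=1/h_i=x+k$, with $k\ge1$. Set $D=1/x-1/y=k/(xy)$ and $s=1/x+1/y$. For $z=x,\dots,y-1$ let
\begin{equation}
d_z=\frac1z-\frac1{z+1}=\frac1{z(z+1)},\qquad s_z=\frac1z+\frac1{z+1}.
\end{equation}
Then $\sum d_z=D$ and $\sum s_zd_z=sD$. Apply the identities
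$p^2+q^2=(p-q)^2+2pq$ and $p^3+q^3=(p+q)[(p-q)^2+pq]$
to every pair $(1/z,1/(z+1))$ and to the pair $(1/x,1/y)$. Adding the results gives
\begin{equation}
2\sum_{z=x}^y\frac1{z^2}=\frac{2(k+1)D}{k}+D^2+\sum d_z^2,\qquad
2\sum_{z=x}^y\frac1{z^3}=\frac{(k+1)sD}{k}+sD^2+\sum s_zd_z^2 .
\end{equation}
Since $r_z=2k/[(k+1)Dz^2]$, Eq.~(\ref{tilt}) becomes
\begin{equation}\label{Vb}
V=D+\frac{k\,\Sigma}{(k+1)D},\qquad
b=\frac{sV}{D}+\frac{2k}{(k+1)D^2}\sum(s_z-s)d_z^2,\qquad
\Sigma=\sum\Big(d_z-\frac Dk\Big)^2 .
\end{equation}
The sequence $d_z$ decreases, so
\begin{equation}
0\le\Sigma\le D\Big(d_x-\frac Dk\Big)=\frac{(k-1)D^2}{k(x+1)}.
\end{equation}
Together with $x\ge1/\epsilon$, this proves Eq.~(\ref{Vbound}).

The values $d_z$ lie in an interval of length at most $x^{-2}-y^{-2}=sD\le2D/x$. Hence also $\Sigma\le kD^2/x^2$. It follows that $\Sigma/D^2\le\min(1/x,k/x^2)\le2D$, and so $V/D\le1+2D$.

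Finally, $\sum(s_z-s)d_z=0$, and both $s_z$ and $d_z$ decrease. The sum in the expression for $b$ is therefore nonnegative. It equals $\sum(s_z-s)d_z(d_z-d_{y-1})$, which is at most $sD^3$ because $s_z-s\le D$. Thus $s\le b\le s(1+4D)$, which is Eq.~(\ref{bbound}).

\section{Asymptotics of the reduced action}\label{app:action}

Write $N=Y(1+z)$, $L_Y=\ln(Y^2/T)=L+O(1)$, and $\mathcal H=\int_0^1\ln\varphi'\,dy$. Integration by parts turns the constraint in Eq.~(\ref{action}) into
\begin{equation}\label{deficit}
\int_0^1(1-y^n)e^{-\varphi}\varphi'\,dy\le1-(1+z)^{-n}.
\end{equation}
In particular $z>0$, and the right side is at most $\sigma=nz$. The action is
\begin{equation}\label{AY}
\mathcal A/Y=(1+z)\left[L_Y+2\ln(1+z)-2-\mathcal H\right].
\end{equation}

\paragraph*{Trial profile.} Take $z=1/L$ and $\varphi'=[1-(1+z)^{-n}]/(1-y^n+L^{-2})$. This profile is admissible, and $\mathcal H=\ln(n/L)+H_{1/n}+O(1/L)$. Substitution into Eq.~(\ref{AY}) gives the upper bound in Eq.~(\ref{Sexp}).

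\paragraph*{Large $z$.} Jensen's inequality gives $\mathcal H\le\ln L$ for every profile. For $z\ge4\ln L/L$ this yields $\mathcal A-N\ln2\ge Y(L_Y+2\ln L)$, which proves Eq.~(\ref{Sloc}).

\paragraph*{Small $z$.} For $z<4\ln L/L$, use $\ln\varphi'\le\omega\varphi'-1-\ln\omega$ with
\begin{equation}
\omega=\frac{(1-y^n)e^{-\varphi}}{\sigma}+\frac\sigma L .
\end{equation}
By Eq.~(\ref{deficit}) and $\varphi\le L$, we have $\int\omega\varphi'\,dy\le1+\sigma$. With $J=\ln(L/\sigma^2)$,
\begin{equation}
-\ln\omega\le\ln\sigma-\ln(1-y^n)+\min(\varphi,J),\qquad\min(\varphi,J)\le(1+J)(1-e^{-\varphi}).
\end{equation}
Moreover, $\int(1-e^{-\varphi})\,dy=\int(1-y)e^{-\varphi}\varphi'\,dy\le\sigma$. Hence $\mathcal H\le\ln(nz)+H_{1/n}+Cz\ln(L/z)$, and
\begin{equation}
\mathcal A/Y\ge L_Y-2-\ln n-H_{1/n}-\ln z+z\left[L-C\ln(L/z)\right].
\end{equation}
For $z\le L^{-3}$ this exceeds the trial value. Otherwise $\ln(L/z)\le4\ln L$, and the last two terms sum to at least $1+\ln(L-4C\ln L)$. This proves Eq.~(\ref{Sexp}).

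\paragraph*{Dependence on $Y$.} If $(N,\varphi)$ is admissible for $Y$, then $(qN,\varphi)$ is admissible for $qY$. Its action is $q\mathcal A(N,\varphi)+2qN\ln q$. Taking a nearly optimal pair and $q=Y'/Y$, and using Eqs.~(\ref{Sexp}) and (\ref{Sloc}), we obtain Eq.~(\ref{Slip}).

\paragraph*{Closed form for $n=1$.} For $\lambda>0$, Jensen's inequality gives
\begin{equation}
\mathcal H+\lambda\int_0^1e^{-\varphi}dy\le\ln E(\lambda),\qquad
E(\lambda)=\int_0^Le^{\lambda e^{-\phi}}d\phi=\operatorname{Ei}(\lambda)-\operatorname{Ei}(\lambda e^{-L}).
\end{equation}
Equality holds for the convex solution of $\varphi'=E\,e^{-\lambda e^{-\varphi}}$. Minimizing over $N$ gives $\mathcal A\ge\lambda X-2\sqrt{TE}$ for every admissible pair. This bound is attained at $N=\sqrt{TE}$ when $\lambda$ solves $X=\sqrt T\,E'/\sqrt E$. Thus
\begin{equation}
S_1(X)=\max_{\lambda>0}\left[\lambda X-2\sqrt{T\,E(\lambda)}\right].
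\end{equation}
At the maximum, $\lambda\simeq L$ and $E\simeq e^L$, while $\operatorname{Ei}(\lambda e^{-L})=O(L)$ is negligible. Equation~(\ref{sharp}) therefore confirms the parametric first-moment formula of Ref.~\cite{SMS}, including the prefactors that were corrected there relative to Ref.~\cite{MS2013}.

\end{document}
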